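\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Periodic exceptional subdomains of $\R^3$]
{On periodic exceptional subdomains of $\R^3$: a short construction
by means of the stream function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Exceptional domains, equilibrium charge distributions,
Stokes stream function, bifurcation}

\begin{abstract}
We give a short and elementary proof of a theorem of Fall, Minlend and
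Weth: from the exterior of a circular cylinder in $\R^3$ there bifurcate
periodic exceptional domains, and a uniform charge on their boundaries is
in equilibrium. We solve for the Stokes stream function instead of the
potential. Its periodic part is bounded and odd, and it is found by
integrating first order linear ODEs. The proof needs neither estimates for
singular integral operators nor elliptic regularity theory.
\end{abstract}

\maketitle

\textbf{MSC 2020}: 35N25, 35R35, 35B32, 31B20

\section{Introduction and main result}

Following Hauswirth, H\'elein and Pacard \cite{HHP}, we say that a smooth
domain $\Omega\subset\R^N$ with inner unit normal $\nu$ is
\emph{exceptional} when the problem
\begin{equation}\label{eq:exc}
\Delta u=0,\quad u>0\quad\text{in }\Omega,\qquad\quad
u=0,\quad \nabla u=\nu\quad\text{on }\partial\Omega
\end{equation}
has a solution. The obvious examples are half spaces, exteriors of balls,
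and their products with Euclidean spaces.

A further planar example was given in \cite{HHP}, and classification
results in the plane are due to Khavinson, Lundberg and Teodorescu
\cite{KLT} and to Traizet \cite{T}. In higher dimensions, Liu, Wang and
Wei \cite{LWW} found analogues of the example of \cite{HHP}. Fall, Minlend
and Weth \cite{FMW} then discovered exceptional domains of the form
\[
\Omega_\phi:=\{(z,t)\in\R^2\times\R\,:\,|z|>\phi(t)\},
\]
with $\phi$ positive, $2\pi$-periodic and nonconstant. These domains are
the subject of this paper.

Their boundaries $Z_\phi:=\partial\Omega_\phi$ also answer a question in
electrostatics. A uniform charge on $Z_\phi$ is in equilibrium when
\begin{equation}\label{eq:equil}
\cN_\phi+\frac12=0\quad\text{on }Z_\phi,\qquad\text{where}\quad
\cN_\phi(x):=\frac1{4\pi}\int_{Z_\phi}
\frac{(y-x)\cdot\nu(x)}{|y-x|^3}\,d\sigma(y)
\end{equation}
and $\nu$ points into $\Omega_\phi$. Gruber conjectured, and Reichel
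\cite{R} proved, that balls are the only bounded regular conductors with
a uniform equilibrium charge; see also \cite{MR}. The surfaces $Z_\phi$
show that the corresponding statement for cylinders is false.

We give a new proof of the main result of \cite{FMW}, which reads as
follows.

\begin{Theorem}[{\cite[Theorem 1.1]{FMW}}]\label{thm}
Let $\alpha\in(0,1)$. There are numbers $\lambda_1>\lambda_2>\dots$
tending to zero and, for each $k\ge1$, a number $\eps_k>0$ and a smooth map
\[
(-\eps_k,\eps_k)\to(0,\infty)\times C^{2,\alpha}(\R),\qquad
s\mapsto(\lambda_k(s),\mu^k_s),
\]
with $\lambda_k(0)=\lambda_k$ and $\mu^k_0\equiv0$, such that the functions
\[
\psi^k_s(t):=s\bigl(\cos(kt)+\mu^k_s(t)\bigr),\qquad
\phi^k_s:=\lambda_k(s)+\psi^k_s
\]
have the following properties for $|s|<\eps_k$.
\begin{itemize}
\item[(i)] $\psi^k_s$ is even and $2\pi$-periodic, and
$\int_0^{2\pi}\mu^k_s(t)\cos(kt)\,dt=0$.
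\item[(ii)] $\phi^k_s$ is positive, the domain $\Omega_{\phi^k_s}$ is
exceptional, and its boundary satisfies \eqref{eq:equil}.
\end{itemize}
\end{Theorem}

As in \cite{FMW}, we have $\lambda_k=\lambda_*/k$, where $\lambda_*$ is the
positive root of the equation $\rho K_1(\rho)=K_0(\rho)$ for the modified
Bessel functions. Our proof shows in addition that the functions
$\phi^k_s$ are real analytic and that the branches do not depend on
$\alpha$.

The proof in \cite{FMW}, which is the only one we know of, treats
\eqref{eq:equil} as a singular integral equation for $\phi$. It has three
substantial parts: the smoothness of the integral operator between H\"older
spaces; the analysis of the eigenvalues of its linearization, by integral
formulas and two-sided bounds for Bessel functions; and the description of
the range, by Schauder theory for nonlocal equations. For $N\ge4$, Minlend,
Weth and Wu \cite{MWW} constructed similar domains by solving
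\eqref{eq:exc} in weighted H\"older spaces. They point out that their
method requires $N\ge4$; for $N=3$ the function $u$ grows logarithmically.
The recent scheme of Basulto and Kamburov \cite{BK}, also set in weighted
H\"older spaces, gives a second construction for $N\ge4$, and in $\R^3$ it
perturbs the product of the domain of \cite{HHP} with a line. A related
problem with a fixed outer wall is studied in \cite{ZZ}.

Our starting point is that the difficulty at infinity disappears when $u$
is replaced by its Stokes stream function $\Psi$. For a straight cylinder,
$\Psi$ is a multiple of $t$, so it is unchanged by the radial shift
$|z|\mapsto|z|-\phi(t)$ which flattens the boundary. Moreover, $\Psi$ is
odd in $t$ when $u$ is even. The zeroth Fourier mode, which carries the
logarithm, is therefore absent, and we may work in an algebra of absolutely
convergent Fourier series whose coefficients are merely bounded in the
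radial variable. In place of the three parts above we then have power
series in a Banach algebra, one Riccati equation, and a division of Fourier
coefficients. Equation \eqref{eq:equil} follows from the divergence
theorem.

The individual tools are classical. The plan of solving a Dirichlet
problem on a perturbed cylinder and bifurcating in the remaining boundary
condition is that of Sicbaldi \cite{S} and Schlenk and Sicbaldi \cite{SS},
and our last step is the argument of Crandall and Rabinowitz \cite{CR}.
Stream functions and algebras of Fourier series are familiar in the theory
of water waves, see for instance \cite{EWW} and \cite{CH}, respectively.
Lemma~\ref{lem:equil} is a Rellich type identity for the Maxwell stress
tensor, akin to the null quadrature property of planar exceptional domains
in \cite{KLT}. Lemma~\ref{lem:iso} uses the standard factorization of a
second order ODE through a Riccati equation. No result of the cited papers
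is used in the proof.

In Section~\ref{s:rep} we state the problem in terms of $\Psi$, and in
Section~\ref{s:reg} we reduce it to an equation $F(\phi)=0$ with a smooth
operator $F$. The linearization of $F$ is computed in Section~\ref{s:lin},
and Theorem~\ref{thm} is proved in Section~\ref{s:ex}. The appendix derives
the Riccati equation for the quotient $K_0/K_1$.

\section{Representation of the problem by a stream function}\label{s:rep}

In this section $\phi:\R\to(0,\infty)$ is smooth and $2\pi$-periodic. We
write $r=|z|$ and $J_\phi:=\sqrt{1+(\phi')^2}$, so that
$\nu=(z/r,-\phi')/J_\phi$ on $Z_\phi$.

\begin{Lemma}\label{lem:stream}
Let $\Psi(r,t)$ be of class $C^2$ on $\{r\ge\phi(t)\}$, with bounded
gradient and $\Psi_t>0$. Suppose that
\begin{align}
\Psi_{rr}-\frac{\Psi_r}{r}+\Psi_{tt}&=0
&&\text{for }r\ge\phi(t),\label{eq:stream}\\
(\Psi_r,\Psi_t)&=\frac{\phi}{J_\phi}\,(\phi',1)
&&\text{for }r=\phi(t).\label{eq:streambc}
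\end{align}
Then \eqref{eq:exc} has a solution $u\in C^2(\overline{\Omega_\phi})$ with
$|\nabla u|\le C/r$. In particular, $\Omega_\phi$ is exceptional.
\end{Lemma}

\begin{proof}
The function
\[
u(r,t):=\int_{\phi(t)}^r\frac{\Psi_t(\rho,t)}{\rho}\,d\rho
\]
is positive in $\Omega_\phi$, vanishes on $Z_\phi$, and satisfies
$ru_r=\Psi_t$. We have $\Psi_{tt}/r=-(\Psi_r/r)_r$ by \eqref{eq:stream},
and $\Psi_r=\phi'\Psi_t$ on the boundary by \eqref{eq:streambc}.
Differentiating the integral in $t$ therefore gives $ru_t=-\Psi_r$. Hence
$|\nabla u|\le C/r$ and $r\Delta u=(ru_r)_r+(ru_t)_t=0$. Finally,
\eqref{eq:streambc} says that $(u_r,u_t)=(1,-\phi')/J_\phi$ on $Z_\phi$,
that is, $\nabla u=\nu$.
\end{proof}

\begin{Lemma}\label{lem:equil}
Under the assumptions of Lemma~\ref{lem:stream}, equation \eqref{eq:equil}
holds.
\end{Lemma}

\begin{proof}
Fix $x\in Z_\phi$. Put $\nu_0:=\nu(x)$, $E:=\nabla u$,
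$Q(y):=(y-x)/|y-x|^3$ and
\[
W:=(\nu_0\cdot E)\,Q+(\nu_0\cdot Q)\,E-(E\cdot Q)\,\nu_0
\qquad\text{on }\overline{\Omega_\phi}\setminus\{x\}.
\]
Since $E$ and $Q$ are gradients of harmonic functions,
\[
\operatorname{div}W=Q\cdot\partial_{\nu_0}E+E\cdot\partial_{\nu_0}Q
-\partial_{\nu_0}(E\cdot Q)=0.
\]
Also $W\cdot E=|E|^2\,\nu_0\cdot Q$ and $W\cdot Q=|Q|^2\,\nu_0\cdot E$. By
the first identity, $W\cdot\nu=\nu_0\cdot Q$ on $Z_\phi$. By the second,
the outward flux of $W$ through $\Omega_\phi\cap\partial B_R(x)$ equals
\[
M(R):=\int_{S^2}\bigl(1_{\Omega_\phi}\,\nu_0\cdot E\bigr)(x+R\omega)\,
d\sigma(\omega).
\]
For almost all $0<\eps<R$, the spheres of these radii about $x$ are
transversal to $Z_\phi$, and the divergence theorem gives
\[
\int_{Z_\phi\cap\{\eps<|y-x|<R\}}\nu_0\cdot Q\,d\sigma=M(R)-M(\eps).
\]
Let $\eps\to0$ and $R\to\infty$. The left side tends to $4\pi\cN_\phi(x)$,
since $\nu_0\cdot Q$ is integrable on $Z_\phi$: it is $O(|y-x|^{-1})$ near
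$x$ and $O(|y-x|^{-2})$ at infinity, where the area of $Z_\phi$ grows
linearly. On the right we use dominated convergence. The bound $|E|\le C/r$
gives $M(R)\to0$. The integrand of $M(\eps)$ tends to $1$ if
$\omega\cdot\nu_0>0$ and to $0$ if $\omega\cdot\nu_0<0$, so
$M(\eps)\to2\pi$. Thus $4\pi\cN_\phi(x)=-2\pi$.
\end{proof}

We now flatten the boundary. Let $c_\phi$ be the mean value of
$\phi J_\phi$ over a period. We look for $\Psi$ in the form
\begin{equation}\label{eq:ansatz}
\Psi(r,t)=c_\phi\,t+w(r-\phi(t),t),
\end{equation}
with $w=w(\xi,t)$ defined on $[0,\infty)\times\R$. Then $\Psi_r=w_\xi$ and
$\Psi_t=c_\phi+w_t-\phi'w_\xi$. Hence \eqref{eq:stream} becomes
\begin{equation}\label{eq:P}
P_\phi w:=J_\phi^2\,w_{\xi\xi}-2\phi'w_{\xi t}+w_{tt}
-\Bigl(\phi''+\frac1{\xi+\phi}\Bigr)w_\xi=0,
\end{equation}
and \eqref{eq:streambc} is equivalent to the two conditions
\begin{equation}\label{eq:bc}
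w_t(0,\cdot)=\phi J_\phi-c_\phi,\qquad\quad
w_\xi(0,\cdot)=\frac{\phi\phi'}{J_\phi}.
\end{equation}
Equation \eqref{eq:P} and the first condition will determine $w$. The
second condition will be the equation for $\phi$.

\section{Definition and regularity of the operator $F$}\label{s:reg}

\subsection{Preliminaries}
Let $A^0$ be the space of continuous real functions
$f(\xi,t)=\sum_{n\in\Z}\hat f_n(\xi)e^{int}$ on $[0,\infty)\times\R$ with
\[
\|f\|_{A^0}:=\sum_{n\in\Z}e^{|n|}\,\|\hat f_n\|_\infty<\infty,
\]
where $\|\cdot\|_\infty$ is the supremum norm on $[0,\infty)$. This is a
Banach algebra, because $e^{|m+n|}\le e^{|m|}e^{|n|}$, and we have
$\sup|f|\le\|f\|_{A^0}$. For $j=1,2$, let $A^j$ be the Banach space of
$C^j$ functions whose partial derivatives of order at most $j$ lie in
$A^0$, normed by the sum of their norms. Let $B^j\subset A^j$ consist of
the functions of $t$ alone. By the product rule, $B^1$ is a Banach algebra.
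Owing to the exponential weight, the elements of $B^2$ are real analytic,
and $B^2$ embeds continuously in $C^{2,\alpha}(\R)$.

The subscript $o$ marks the subspace of functions which are odd in $t$, and
the subscript $e$ that of functions which are even \emph{and have mean
zero}. A series $\sum_{n\ge1}v_n(\xi)\sin(nt)$ or
$\sum_{n\ge1}v_n(\xi)\cos(nt)$ belongs to $A^j$ exactly when all $v_n$ are
of class $C^j$ and
\begin{equation}\label{eq:norm}
\sum_{n\ge1}e^n\sum_{i=0}^j n^{j-i}\,\|v_n^{(i)}\|_\infty<\infty,
\end{equation}
and on such series this sum is an equivalent norm.

We shall also use the function $q=K_0/K_1$. All that we need is that it is
smooth on $(0,\infty)$ and satisfies
\begin{equation}\label{eq:q}
0<q(\rho)<1,\qquad\quad q'(\rho)=q(\rho)^2+\frac{q(\rho)}{\rho}-1\ge0.
\end{equation}
This is proved in the appendix.

\subsection{Regularity of the operator $F$}
Let $\phi\in\R\oplus B^2_e$ be close to a constant $\lambda>0$. Then
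$J_\phi^{\pm1}$ are given by binomial series in $(\phi')^2$ which converge
in $B^1$, and
\[
\frac1{\xi+\phi}=\sum_{m\ge0}\frac{(\lambda-\phi)^m}{(\xi+\lambda)^{m+1}}
\]
converges in $A^0$, since $\|(\xi+\lambda)^{-1}\|_{A^0}=1/\lambda$. Being
convergent power series, $J_\phi^{\pm1}\in B^1$ and
$(\xi+\phi)^{-1}\in A^0$ depend smoothly on $\phi$. Hence so does the
bounded linear operator
\[
T_\phi:A^2_o\to A^0_o\times B^1_e,\qquad
T_\phi w:=\bigl(P_\phi w,\;w_t(0,\cdot)\bigr).
\]

\begin{Lemma}\label{lem:iso}
For every constant $\lambda>0$, the operator $T_\lambda$ is an isomorphism.
If $n\ge1$ and $w=T_\lambda^{-1}(0,\cos(nt))$, then
$w_\xi(0,t)=-q(n\lambda)\sin(nt)$.
\end{Lemma}

\begin{proof}
Write $r=\xi+\lambda$. On the $n$-th Fourier mode, the equation
$T_\lambda(v\sin(nt))=(f\sin(nt),a\cos(nt))$ reads
\begin{equation}\label{eq:ode}
v''-\frac{v'}r-n^2v=f\quad\text{on }[0,\infty),\qquad nv(0)=a.
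\end{equation}
In view of \eqref{eq:norm}, $T_\lambda$ is an isomorphism if, for bounded
continuous $f$ and $a\in\R$, this problem has exactly one solution with
$v,v',v''$ bounded, and
\begin{equation}\label{eq:est}
n^2\|v\|_\infty+n\|v'\|_\infty+\|v''\|_\infty
\le C\bigl(\|f\|_\infty+n|a|\bigr)
\end{equation}
with $C$ independent of $n\ge1$.

Put $p(\xi):=nq(nr)$ and $\delta:=q(\lambda)>0$. By \eqref{eq:q}, we have
$\delta n\le p\le n$ and $p'=p^2+p/r-n^2$. The differential equation in
\eqref{eq:ode} is therefore equivalent to the system
\[
g'-\Bigl(p+\frac1r\Bigr)g=f,\qquad\quad v'+pv=g.
\]
If $v$ and $v'$ are bounded, so is $g$. The first equation has exactly one
bounded solution, as its nonzero homogeneous solutions grow exponentially,
and the second then determines $v$:
\[
g(\xi)=-\int_\xi^\infty e^{-\int_\xi^\eta(p+1/r)}f(\eta)\,d\eta,\qquad
v(\xi)=\frac an\,e^{-\int_0^\xi p}
+\int_0^\xi e^{-\int_\eta^\xi p}\,g(\eta)\,d\eta.
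\]
From $p\ge\delta n$ we get
\[
\|g\|_\infty\le\frac{\|f\|_\infty}{\delta n},\qquad\quad
\|v\|_\infty\le\frac{|a|}n+\frac{\|f\|_\infty}{\delta^2n^2}.
\]
Since $|v'|\le|g|+n|v|$ and $|v''|\le|f|+|v'|/\lambda+n^2|v|$, this proves
\eqref{eq:est}. Finally, if $f=0$ and $a=1$, then $g=0$ and
$v'(0)=-p(0)v(0)=-q(n\lambda)$.
\end{proof}

\begin{Proposition}\label{prop:F}
There is an open set $\cU\subset\R\oplus B^2_e$ of positive functions,
containing all positive constants, on which
\[
w_\phi:=T_\phi^{-1}\bigl(0,\;\phi J_\phi-c_\phi\bigr),\qquad\quad
F(\phi):=\partial_\xi w_\phi(0,\cdot)-\frac{\phi\phi'}{J_\phi}
\]
define a smooth map $F:\cU\to B^1_o$ with the following properties.
\begin{itemize}
\item[(i)] $F(\lambda)=0$ for all constants $\lambda>0$.
\item[(ii)] If $\phi\in\cU$ and $F(\phi)=0$, then $\Omega_\phi$ is
exceptional and \eqref{eq:equil} holds.
\end{itemize}
\end{Proposition}

\begin{proof}
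Isomorphisms form an open set of operators, on which inversion is smooth.
So, by Lemma~\ref{lem:iso}, $w_\phi\in A^2_o$ and $F(\phi)\in B^1_o$ are
defined and smooth in $\phi$ near each constant $\lambda>0$. Clearly
$w_\lambda=0$, which gives (i).

Define $\Psi$ by \eqref{eq:ansatz} with $w=w_\phi$. It is of class $C^2$
and has bounded gradient, and $\Psi_t=c_\phi+w_t-\phi'w_\xi$ tends
uniformly to $\lambda$ as $\phi\to\lambda$. We can thus choose $\cU$ so
that $\phi>0$ and $\Psi_t>0$ for all $\phi\in\cU$. If $F(\phi)=0$, then
$w_\phi$ satisfies \eqref{eq:P} and \eqref{eq:bc}, and (ii) follows from
Lemmas~\ref{lem:stream} and~\ref{lem:equil}.
\end{proof}

\section{The linearization of $F$ at constant functions}\label{s:lin}

For $\lambda>0$, let $L_\lambda:B^2_e\to B^1_o$ be the restriction of
$DF(\lambda)$ to $B^2_e$, and put
\[
V(\rho):=\rho-q(\rho)\qquad\text{for }\rho>0.
\]

\begin{Lemma}\label{lem:lin}
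We have $L_\lambda\cos(nt)=V(n\lambda)\sin(nt)$ for all $\lambda>0$ and
$n\ge1$.
\end{Lemma}

\begin{proof}
For $\phi=\lambda+s\cos(nt)$ and $s\to0$ we have, in $B^1$,
\[
\phi J_\phi-c_\phi=s\cos(nt)+O(s^2),\qquad
\frac{\phi\phi'}{J_\phi}=-sn\lambda\sin(nt)+O(s^2).
\]
Hence $w_\phi=s\,T_\lambda^{-1}(0,\cos(nt))+O(s^2)$ in $A^2_o$, and
Lemma~\ref{lem:iso} gives
$F(\phi)=s\bigl(n\lambda-q(n\lambda)\bigr)\sin(nt)+O(s^2)$.
\end{proof}

\begin{Lemma}\label{lem:V}
The function $V$ has exactly one zero $\lambda_*$, and $V'(\lambda_*)>0$.
Moreover, there is $\kappa>0$ such that
$\kappa n\le V(n\lambda_*)\le\lambda_*n$ for all $n\ge2$.
\end{Lemma}

\begin{proof}
By \eqref{eq:q}, the function $h(\rho):=V(\rho)/\rho=1-q(\rho)/\rho$
satisfies
\[
h<1,\qquad h(1)>0,\qquad h'(\rho)=\frac{1-q(\rho)^2}{\rho}>0.
\]
Suppose that $h\ge0$ on $(0,1)$. Then $q(\rho)\le\rho$, and so
$h'(\rho)\ge1/\rho-\rho$ on $(0,1)$. This forces $h(\rho)\to-\infty$ as
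$\rho\to0$, a contradiction. Hence $h$ has exactly one zero $\lambda_*$,
and $V'(\lambda_*)=\lambda_*h'(\lambda_*)>0$. The last claim holds with
$\kappa=\lambda_*h(2\lambda_*)$, since $h$ is increasing and less than $1$.
\end{proof}

\section{Existence of exceptional domains}\label{s:ex}

\begin{proof}[Proof of Theorem~\ref{thm}]
We begin with $k=1$ and, as in \cite{CR}, divide the equation by the
amplitude. Let
$X:=\{\mu\in B^2_e:\int_0^{2\pi}\mu(t)\cos t\,dt=0\}$. For
$(s,\lambda,\mu)$ near $(0,\lambda_*,0)$ in $\R\times\R\times X$, put
\[
G(s,\lambda,\mu):=\int_0^1
DF\bigl(\lambda+\tau s(\cos t+\mu)\bigr)[\cos t+\mu]\,d\tau\;\in\;B^1_o.
\]
By Proposition~\ref{prop:F}, the map $G$ is smooth, and
\[
s\,G(s,\lambda,\mu)=F\bigl(\lambda+s(\cos t+\mu)\bigr),\qquad
G(0,\lambda,\mu)=L_\lambda(\cos t+\mu).
\]
By Lemma~\ref{lem:lin}, $G(0,\lambda_*,0)=0$, and the derivative of $G$ in
$(\lambda,\mu)$ at this point is
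\[
\Bigl(\ell,\;\sum_{n\ge2}a_n\cos(nt)\Bigr)\;\longmapsto\;
\ell\,V'(\lambda_*)\sin t+\sum_{n\ge2}V(n\lambda_*)\,a_n\sin(nt).
\]
This is an isomorphism $\R\times X\to B^1_o$ by Lemma~\ref{lem:V}, because
by \eqref{eq:norm} the spaces $X$ and $B^1_o$ are $\ell^1$-spaces of
Fourier coefficients with weights $n^2e^n$ and $ne^n$, respectively. The
implicit function theorem yields $\eps>0$ and a smooth curve
$s\mapsto(\lambda(s),\mu_s)\in(0,\infty)\times X$, $|s|<\eps$, with
$\lambda(0)=\lambda_*$ and $\mu_0=0$, such that
\[
\phi_s:=\lambda(s)+s(\cos t+\mu_s)\in\cU\qquad\text{and}\qquad
F(\phi_s)=0.
\]
Proposition~\ref{prop:F}(ii) and the embedding
$B^2\subset C^{2,\alpha}(\R)$ now give the theorem for $k=1$.

For general $k$ we rescale. Put $\lambda_k:=\lambda_*/k$,
$\eps_k:=\eps/k$ and
\[
\lambda_k(s):=\frac{\lambda(ks)}k,\qquad\quad \mu^k_s(t):=\mu_{ks}(kt).
\]
This is a smooth curve in $(0,\infty)\times C^{2,\alpha}(\R)$ which starts
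at $(\lambda_k,0)$ and satisfies (i). Moreover
$\phi^k_s(t)=k^{-1}\phi_{ks}(kt)$, so that
$\Omega_{\phi^k_s}=k^{-1}\Omega_{\phi_{ks}}$. This dilation preserves
\eqref{eq:exc}, with $u$ replaced by $k^{-1}u(k\,\cdot)$. It also preserves
\eqref{eq:equil}, whose kernel is homogeneous of degree $-2$. Hence (ii)
holds as well.
\end{proof}

\appendix
\section{An identity for a quotient of modified Bessel functions}

We prove \eqref{eq:q}. For $\rho>0$ we take as definitions
\[
K_0(\rho):=\int_0^\infty e^{-\rho\cosh\tau}\,d\tau,\qquad
K_1(\rho):=-K_0'(\rho)=\int_0^\infty e^{-\rho\cosh\tau}\cosh\tau\,d\tau.
\]
These functions are smooth and $0<K_0<K_1$, so $q=K_0/K_1$ takes values in
$(0,1)$. An integration by parts gives
\[
K_0''(\rho)-K_0(\rho)=\int_0^\infty e^{-\rho\cosh\tau}\sinh^2\tau\,d\tau
=\frac{K_1(\rho)}{\rho}.
\]
Therefore
\[
q'=\frac{K_0K_0''}{K_1^2}-1=q^2+\frac q\rho-1,
\]
and $q'\ge0$ because $K_1^2\le K_0K_0''$ by the Cauchy--Schwarz inequality.

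\end{document}
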